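# Katsevich's artifact-free inversion formula: a short proof by Gauss's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsevich constructed a reconstruction operator for cone beam data of a deforming object. He proved, using Fourier integral operators, that it is an elliptic pseudodifferential operator with principal symbol 1. We give a short elementary proof. Up to a weakly singular term, the operator is the divergence of a vector-valued backprojection. The kernel of this backprojection is a Coulomb field plus a milder term, and Gauss's law gives the result.

## 1. The theorem

### Setting

We use the setting of [K]. Let $U\subset\mathbb R^3$ be bounded and open, let $I\subset\mathbb R$ be open, and let $z:I\to\mathbb R^3\setminus\overline U$ be a smooth source trajectory. The motion is a smooth family $\psi(s,\cdot)$, $s\in I$, of diffeomorphisms of $\mathbb R^3$ equal to the identity outside $U$. Put
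$$
J(s,x)=d_x\psi(s,x),\qquad \beta(s,x)=\frac{\psi(s,x)-z(s)}{|\psi(s,x)-z(s)|}.
$$
Let $A\in C^\infty(I\times U)$ be positive. For $f\in C_c^\infty(U)$, the object $f_s$ at time $s$ and the data $Xf$ are defined by
$$
f_s(\psi(s,y))\,|\det J(s,y)|=A(s,y)f(y),\qquad Xf(s,\sigma)=\int_0^\infty f_s(z(s)+t\sigma)\,dt .
$$

Let $\{N_j\}$ be a finite smooth partition of unity on $U\times S^2$. Near $\operatorname{supp}N_j$, let $s=s_j(x,\theta)\in I$ be a smooth solution of
$$
\theta\cdot J(s,x)^{-1}\beta(s,x)=0, \tag{1}
$$
and put $\alpha_j=J(s_j,x)^{-T}\theta$. Katsevich's operator $\mathcal B$ is given by
$$
Q_j(x,\theta)=\frac1{A(s_j,x)}\int_{S^2}Xf(s_j,\sigma)\,\delta'(\alpha_j\cdot\sigma)\,d\sigma,
\qquad
\mathcal Bf(x)=\frac1{8\pi^2}\sum_j\int_{S^2}N_j\;\theta\cdot\nabla_xQ_j\,d\theta .
$$

The hypothesis is that the cutoffs avoid the critical directions.

**(H)** If $(x,\theta)\in\operatorname{supp}N_j$ and $s=s_j(x,\theta)$, there are no $y\in U\setminus\{x\}$ and $\kappa=\pm1$ such that
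$$
\beta(s,y)=\kappa\,\beta(s,x),\qquad \alpha_j\cdot\partial_s\beta(s,y)=\kappa\,\alpha_j\cdot\partial_s\beta(s,x). \tag{2}
$$

Throughout, $y=x+r\omega$ denotes polar coordinates about $x$, and
$$
P=\{(x,r,\omega)\in U\times[0,\infty)\times S^2:\ x+r\omega\in U\}.
$$
Smoothness on $P$ includes smoothness up to $r=0$.

**Theorem.** *Assume (H). Then there is $g\in C^\infty(P)$ such that*
$$
\mathcal Bf(x)=f(x)+\int_U\frac{g(x,r,\omega)}{r^2}\,f(y)\,dy,\qquad f\in C_c^\infty(U). \tag{3}
$$
*The integral defines a classical pseudodifferential operator of order $-1$. Hence $\mathcal B$ is an elliptic pseudodifferential operator of order zero with principal symbol $1$.*

The last sentence is the main result of [K], Theorem 3.1. Hypothesis (H) is equivalent to the assumption $C_{\Psi_j}=\Delta_j$ under which it is proved there. The printed statement expresses this assumption through a set $\Xi_{crit}$, and tacitly supposes that the source never lies between two points of $U$. Section 3 checks the correspondence and shows that the result is false if that configuration is simply ignored.

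### Previous work

For a motionless object with $A=1$ one has $\mathcal B=\mathrm{Id}$, which is Grangeat's inversion formula [G]. With sources on a curve, backprojection with a local filter generally adds singularities [GU, FLU]. Katsevich's theorem says that $\mathcal B$ adds none, even in the presence of motion.

The only earlier proof I know is the one in [K]. It is in the spirit of Beylkin [B] and has five parts:

1. Differentiate $Q_j$, including the implicit function $s_j$, with respect to $x$.
2. Turn the resulting $\delta'$ and $\delta''$ terms into an oscillatory integral with nonlinear phase, using parity and homogeneity, and expand the amplitude.
3. Find the critical set of the phase by three separate directional derivatives.
4. Obtain a transversality condition from a limit computation, carried out in an appendix.
5. Invoke the theorem that a Fourier integral operator associated with the diagonal is pseudodifferential [D].

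### What is new

The contribution is the proof, together with formula (3). We move the derivative outside the backprojection, so that $\nabla_xQ_j$ is never computed. Parts 1, 2, 4 and 5 disappear, and part 3 becomes a comparison of two gradients. The operator $\mathrm{Id}$ comes from Gauss's law. Formula (3) is obtained without the Fourier transform or Radon's inversion formula. It is slightly sharper than the statement about symbols, since it excludes logarithmic terms in the kernel.

The only fact needed about pseudodifferential operators is the textbook Lemma 3, which we prove from the definition.

Some ingredients are old. Deriving the Euclidean Radon inversion formula from the Newtonian potential is classical [J]. Kernels that are smooth in polar coordinates are used for ray transforms in [FSU, §4]. Palamodov [P] analyses backprojection kernels directly to obtain exact inversion formulas. The starting identity (4) is Grangeat's formula, applied as in [K].

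## 2. Proof

Fix a radial $\chi\in C_c^\infty(\mathbb R^3)$ equal to $1$ on the unit ball. We use the scaling rule $\delta'(ct)=c^{-2}\delta'(t)$ for $c>0$, and the usual meaning of $\delta'(h)$, which we recall.

**(D)** Let $F(p,q)$ and $h(p,q)$ be smooth, where $p$ is a parameter and $F$ vanishes for $q$ outside a compact set. Suppose $d_qh\ne0$ on $\{h=0\}\cap\operatorname{supp}F$. Taking $h$ locally as a coordinate turns $\int F\,\delta'(h)\,dq$ into an ordinary integral over $\{h=0\}$ of $F$ and its first derivatives, with smooth coefficients. It is therefore smooth in $p$, and it depends continuously on $F$ and $h$ in $C^\infty$. It is also the locally uniform limit of the integrals obtained by mollifying $\delta'$. So two integrations may be interchanged when the inner integral is of this kind in both orders.

In Steps 1 and 2 we fix $j$ and write $s=s_j(x,\theta)$ and $\alpha=\alpha_j(x,\theta)$.

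### Step 1. The surfaces of integration

In polar coordinates about $z(s)$, the Jacobian $t^2$ cancels the scaling factor $t^{-2}$ of $\delta'$. Thus
$$
\int_{S^2}Xf(s,\sigma)\,\delta'(\alpha\cdot\sigma)\,d\sigma=\int f_s(Y)\,\delta'\big(\alpha\cdot(Y-z(s))\big)\,dY .
$$
Substituting $Y=\psi(s,y)$ gives
$$
Q_j(x,\theta)=\int_U a\,\delta'(\varphi)\,f(y)\,dy,\qquad a=\frac{A(s,y)}{A(s,x)},\qquad \varphi=\alpha\cdot(\psi(s,y)-z(s)). \tag{4}
$$
Here $\nabla_y\varphi=J(s,y)^T\alpha\neq0$, so $Q_j$ is smooth. By (1) and the definition of $\alpha$,
$$
a=1,\qquad \varphi=0,\qquad \nabla_y\varphi=\theta\qquad\text{at }y=x. \tag{5}
$$

**Lemma 1.** *Let $(x,\theta)\in\operatorname{supp}N_j$ and $y\in U$. Then $\varphi$ and $d_\theta\varphi$ both vanish if and only if (2) holds for some $\kappa=\pm1$.*

*Proof.* Fix $x$ and $y$, and extend $s_j$ to be homogeneous of degree $0$ in $\theta$. Put
$$
v(s)=J(s,x)^{-1}\beta(s,x),\qquad w(s)=J(s,x)^{-1}\beta(s,y).
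$$
The gradient of the identity $\theta\cdot v(s_j)=0$ is
$$
v+(\theta\cdot v')\,\nabla_\theta s_j=0. \tag{6}
$$
In particular $\theta\cdot v'\ne0$, because $v\neq0$.

The function $\varphi$ is a smooth positive multiple of $\theta\cdot w(s_j)$, which is homogeneous of degree $1$. So $\varphi$ and its differential on $S^2$ both vanish exactly when the full gradient of $\theta\cdot w(s_j)$ vanishes:
$$
w+(\theta\cdot w')\,\nabla_\theta s_j=0 .
$$
By (6), this holds exactly when $w=\kappa v$ and $\theta\cdot w'=\kappa\,\theta\cdot v'$ for some real $\kappa$. Now
$$
w-\kappa v=J(s,x)^{-1}\big[\beta(s,y)-\kappa\beta(s,x)\big].
$$
Hence $w=\kappa v$ is the first equation in (2), and it forces $\kappa=\pm1$. Where the bracket vanishes, the derivative of $J^{-1}$ drops out of $\theta\cdot(w-\kappa v)'=0$, leaving the second equation in (2). ∎

### Step 2. The kernel of a backprojection

**Lemma 2.** *Let $b(x,\theta)$ be smooth, scalar or vector valued, and supported in $\operatorname{supp}N_j$. There is $G\in C^\infty(P)$, independent of $f$, such that*
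$$
\int_{S^2}b\,Q_j\,d\theta=\int_U\frac{G(x,r,\omega)}{r^2}f(y)\,dy,\qquad G(x,0,\omega)=\int_{S^2}b(x,\theta)\,\delta'(\theta\cdot\omega)\,d\theta .
$$

*Proof.* By (5), $\varphi=r\,h(x,r,\omega,\theta)$, where $h$ is smooth and $h|_{r=0}=\theta\cdot\omega$. On the support of $b$ we have $d_\theta h\ne0$ wherever $h=0$. For $r>0$ this is Lemma 1 with (H). For $r=0$ it holds because the spherical gradient of $\theta\cdot\omega$ at a zero is $\omega$. By (D),
$$
G=\int_{S^2}a\,b\,\delta'(h)\,d\theta
$$
is smooth on $P$, and it has the stated value at $r=0$.

Fix $x$. If $f$ vanishes near $x$, the first formula follows from (4) by interchanging the integrations, since $\delta'(\varphi)=r^{-2}\delta'(h)$.

For general $f$, it remains to show that the piece $f(y)\chi((y-x)/\varepsilon)$ contributes $O(\varepsilon)$ to each side. On the right, we integrate $O(r^{-2})$ over a ball of radius $O(\varepsilon)$. On the left, (4) is an integral of a function of size $O(\varepsilon^{-1})$ over a piece of the surface $\{\varphi=0\}$ of area $O(\varepsilon^2)$. This bound is uniform in $\theta$ on the compact support of $b(x,\cdot)$. Let $\varepsilon\to0$. ∎

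### Step 3. Gauss's law

By the product rule,
$$
N_j\;\theta\cdot\nabla_xQ_j=\operatorname{div}_x(N_j\theta\,Q_j)-(\theta\cdot\nabla_xN_j)\,Q_j .
$$
Apply Lemma 2 with $b=N_j\theta/8\pi^2$ and with $b=\theta\cdot\nabla_xN_j/8\pi^2$, and sum over $j$. We get
$$
\mathcal Bf=\operatorname{div}_x\int_U\frac{E}{r^2}\,f\,dy-\int_U\frac{W}{r^2}\,f\,dy, \tag{7}
$$
where the vector $E$ and the scalar $W$ are smooth on $P$. Since $\sum_jN_j=1$, rotational symmetry about $\omega$ gives
$$
E(x,0,\omega)=\frac1{8\pi^2}\int_{S^2}\theta\,\delta'(\theta\cdot\omega)\,d\theta=\frac{\omega}{4\pi}\int_{-1}^1t\,\delta'(t)\,dt=-\frac{\omega}{4\pi}.
$$
So $E=-\omega/4\pi+rE_1$ with $E_1$ smooth on $P$. That is,
$$
\frac E{r^2}=\frac{x-y}{4\pi|x-y|^3}+\frac{E_1}{r}.
$$
The first term is the Coulomb field. Its divergence is $\delta(x-y)$, so it contributes $f(x)$ to (7).

The second term has flux $O(\varepsilon)$ through the sphere $|x-y|=\varepsilon$, so its distributional divergence equals its pointwise divergence. At fixed $y$, the operator $\nabla_x$ acts on functions of $(x,r,\omega)$ as $\partial_x-\omega\,\partial_r-r^{-1}\nabla_\omega$. Therefore
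$$
g=r^2\operatorname{div}_x(E_1/r)-W
$$
is smooth on $P$. This proves (3).

### Step 4. Weakly singular kernels

The case $m=1$ of the following standard fact (compare [S, Ch. VI] and [FSU, §4]) completes the proof of the Theorem.

**Lemma 3.** *If $g\in C^\infty(P)$ and $m\ge1$ is an integer, the kernel $r^{m-3}g$ defines a classical pseudodifferential operator of order $-m$ on $U$.*

*Proof.* Multiply the kernel by $C_c^\infty(U)$ cutoffs in $x$ and $y$, and write it as $k(x,u)$ with $u=y-x$. Then $k$ has compact support and $|\partial_u^\nu k|\le C_\nu|u|^{m-3-|\nu|}$. The operator is $p(x,D)$, where
$$
p(x,\xi)=\int k(x,u)\,e^{iu\cdot\xi}\,du .
$$
Applying $\partial_x^\mu\partial_\xi^\nu$ replaces $k$ by a kernel of the same form, with $m+|\nu|$ in place of $m$. So all the symbol estimates follow once we show that $|p|\le C|\xi|^{-m}$ for $|\xi|\ge1$.

The part $\chi(|\xi|u)\,k$ has $L^1$ norm $O(|\xi|^{-m})$. In the remaining part, integrate by parts $m+1$ times in the direction of $\xi$. This bounds its contribution by
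$$
C|\xi|^{-m-1}\int_{|u|\ge1/|\xi|}|u|^{-4}\,du=O(|\xi|^{-m}).
$$
Thus $p\in S^{-m}_{1,0}$.

To see that $p$ is classical, expand in $r$ by Taylor's formula:
$$
k=\chi(u)\sum_{l<L}r^{m+l-3}g_l(x,\omega)+k_L.
$$
By the estimate just proved, $k_L$ has a symbol of order $-m-L$. Each $r^{m+l-3}g_l$ is locally integrable and homogeneous in $u$, so its Fourier transform is homogeneous of degree $-m-l$. Integration by parts shows that the factor $\chi$ changes this transform, for $|\xi|\ge1$, by a function that decreases rapidly with all its derivatives. ∎

## 3. The hypothesis

This section is not used in the proof. Equation numbers of [K] refer to the arXiv version.

The phase in [K] is $\Psi_j=|\xi|\,\varphi(x,y,\xi/|\xi|)$. The assumption $C_{\Psi_j}=\Delta_j$, listed as item (1) just before Theorem 3.1 there, says that $d_\xi\Psi_j\neq0$ for $y\ne x$. By Lemma 1, this is exactly (H).

The printed theorem has two conditions. One is that $z(s_j)$ is not an endpoint of the trajectory, which is our requirement $s_j\in I$. The other is $\theta\notin\overline{\Xi_{crit}(s_j,x)}$. Here $\Xi_{crit}(s,x)$ consists of the nonzero multiples of the vectors
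$$
J(s,x)^T\big[\beta(s,x)\times\partial_s(\beta(s,y)-\beta(s,x))\big],\qquad y\in U\setminus\{x\},\quad \beta(s,y)=\beta(s,x),
$$
and it contains all directions if one of these vectors vanishes. (In [K, (3.34)], $J^{-T}$ is a misprint for $J^T$, and $y\ne x$ is understood. Compare [K, (3.33)], which it restates.)

Since $\theta=J^T\alpha_j$ and $\alpha_j\perp\beta(s_j,x)$, the condition $\theta\notin\Xi_{crit}$ excludes (2) with $\kappa=1$. The closure is not needed. It serves in [K] to ensure $\theta\cdot v'\ne0$, which is automatic by (6).

The case $\kappa=-1$ requires the source to lie between two points of $U$. It cannot occur if $U$ is convex, or more generally if the trajectory avoids the convex hull of $U$. In that situation the printed conditions imply (H). The argument in [K] tacitly discards $\kappa=-1$ at (3.29), where parallel unit vectors are taken to be equal. For arbitrary $U$, this part of (H) cannot be dropped.

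**Example.** Let $A=1$ and $U=B_+\cup B_-$, where $B_\pm$ is the ball of radius $1/2$ about $\pm e_1$. Take three long disjoint source segments parallel to the coordinate axes, away from $\overline U$ and the origin. Choose them so that every plane meeting $\overline U$ crosses one of them transversally. Keep the object at rest along these segments.

Add a short fourth segment $z(s)=se_3$, $|s|<s_*$, with the motion
$$
\psi(s,y)=y+s\rho(y)e_3,\qquad \rho\in C_c^\infty(B_-),\quad \rho=2\text{ near }-e_1 .
$$
Let $0\le N_4\le1$ be supported near $(e_1,e_3)$ with $N_4(e_1,e_3)=1$, and let $s_4=\theta\cdot x/\theta_3$. Distribute $1-N_4$ among transversal intersections with the first three segments.

Rays from the fourth segment through $B_+$ miss $B_-$. So on each $\operatorname{supp}N_j$ the set $\Xi_{crit}$ is the static one, consisting of the multiples of $\beta\times z'$. As $\theta\cdot z'\ne0$, the printed conditions hold.

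However, for $x$ near $e_1$ and $y$ near $-e_1$, the fourth segment gives $\varphi=\theta\cdot(x+y)$. Define
$$
T_Nf(x)=-\frac1{8\pi^2}\int_{S^2}N(x,\theta)\int f(y)\,\delta''(\theta\cdot(y-x))\,dy\,d\theta .
$$
Writing $\delta''$ as a Fourier integral shows that $T_N$ is the pseudodifferential operator with symbol $\frac12[N(x,\xi/|\xi|)+N(x,-\xi/|\xi|)]$. For $f$ supported near $-e_1$, formula (4) gives
$$
\mathcal Bf=T_{1-N_4}f-T_{N_4}\check f\quad\text{on }B_+,\qquad \check f(y)=f(-y).
$$
The kernel of the first term is smooth near $(e_1,-e_1)$. The kernel of the second is singular there, because the symbol of $T_{N_4}$ is nonzero at $(e_1,e_3)$. So $\mathcal B$ creates a mirror image and is not pseudodifferential.

## 4. Two consequences

The other two results proved in [K] follow from the same formulas. In the static case, $\psi=\mathrm{id}$ and $A=1$, we have $a=1$ and $h=\theta\cdot\omega$ for all $r$. Since $\sum_jN_j=1$, this gives $E=-\omega/4\pi$ and $W=0$, hence $\mathcal B=\mathrm{Id}$.

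**Small motions** ([K, Theorem 4.1]). Keep the $N_j$ fixed. Let $(\psi^\varepsilon,A^\varepsilon,s_j^\varepsilon)$ satisfy the assumptions of the Theorem and converge to static data in $C^\infty$ on compact subsets of fixed domains. Then for all $\nu\in\mathbb R$ and $\chi_1,\chi_2\in C_c^\infty(U)$,
$$
\|\chi_1(\mathcal B_\varepsilon-\mathrm{Id})\chi_2\|_{H^\nu\to H^{\nu+1}}\to0 .
$$
Indeed, $a^\varepsilon\to1$ and $h^\varepsilon\to\theta\cdot\omega$ in $C^\infty$. By (D), $E^\varepsilon\to-\omega/4\pi$ and $W^\varepsilon\to0$, so $g^\varepsilon\to0$ in $C^\infty(P)$. Each constant in Lemma 3 is controlled by finitely many derivatives of $g$ on a compact set, so the symbols tend to $0$ in $S^{-1}_{1,0}$. Finally, the $H^\nu\to H^{\nu+1}$ norm of $p(x,D)$ is bounded by finitely many $S^{-1}_{1,0}$ seminorms of $p$ [Hö, §18.1].

**Local data** ([K, §§5–6]). Insert into the integral defining $Q_j$ a smooth cutoff $c_j(\sigma;x,\theta)$ equal to $1$ on a neighbourhood of $\{\sigma=\beta(s_j,x)\}$. This only multiplies $a$ by $c_j(\beta(s_j,y);x,\theta)$. So (5) still holds, and the Theorem follows with the same proof. In the static case $a=1$ near the diagonal. Then $g$ vanishes near $r=0$, and $\mathcal B-\mathrm{Id}$ has a smooth kernel.

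## References

[B] G. Beylkin, *The inversion problem and applications of the generalized Radon transform*, Comm. Pure Appl. Math. 37 (1984), 579–599.

[D] J. J. Duistermaat, *Fourier Integral Operators*, Birkhäuser, 1996.

[FLU] D. Finch, I.-R. Lan and G. Uhlmann, *Microlocal analysis of the X-ray transform with sources on a curve*, in: Inside Out: Inverse Problems and Applications, MSRI Publ. 47, Cambridge Univ. Press, 2003.

[FSU] B. Frigyik, P. Stefanov and G. Uhlmann, *The X-ray transform for a generic family of curves and weights*, J. Geom. Anal. 18 (2008); arXiv:math/0702065.

[G] P. Grangeat, *Mathematical framework of cone beam 3D reconstruction via the first derivative of the Radon transform*, in: Mathematical Methods in Tomography, Lecture Notes in Math. 1497, Springer, 1991.

[GU] A. Greenleaf and G. Uhlmann, *Nonlocal inversion formulas for the X-ray transform*, Duke Math. J. 58 (1989), 205–240.

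[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[J] F. John, *Plane Waves and Spherical Means Applied to Partial Differential Equations*, Interscience, 1955.

[K] A. Katsevich, *Reconstruction algorithms for a class of restricted ray transforms without added singularities*, J. Fourier Anal. Appl. 23 (2017); arXiv:1603.07617.

[P] V. P. Palamodov, *A uniform reconstruction formula in integral geometry*, Inverse Problems 28 (2012); arXiv:1111.6514.

[S] E. M. Stein, *Harmonic Analysis*, Princeton Univ. Press, 1993.
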